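\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Pic{{\rm Pic}}
\def\Res{{\rm Res}}
\def\PGL{{\rm PGL}}
\def\PP{\mathbf P}
\def\CC{\mathbb C}
\def\OO{\mathcal O}
\def\la{\langle}
\def\ra{\rangle}

\title[Higher spin curves of genus 4 and 5]{Rational parametrizations of the moduli of higher spin curves of genus 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\parbox{0.8\textwidth}{\small
ABSTRACT: We prove that the moduli spaces of odd $6$-spin curves of genus $4$ and of odd $4$-spin curves of genus $5$ are rational, and that the moduli space of even $6$-spin curves of genus $4$ is unirational. The two spaces in genus $4$ are those left open by Pernigotti and Verra. It follows that every component of every moduli space of $r$-spin curves of genus $2$, $3$ or $4$ is unirational, and rational with at most one exception.}
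\end{center}

\section{Introduction}

An $r$-spin curve of genus $g\geq 2$ is a smooth complex projective curve $C$ together with a line bundle $\eta$ such that $\eta^{r}\cong\omega_C$. The moduli space $\mathcal S^{1/r}_g$ of these pairs is a finite cover of $\mathcal M_g$. By a theorem of Jarvis \cite{J} it is irreducible for $r$ odd. For $r$ even it has two irreducible components $\mathcal S^{1/r+}_g$ and $\mathcal S^{1/r-}_g$, according to whether $h^0(\eta^{r/2})$ is even or odd.

For $r=2$ much is known about the birational type of the components $\mathcal S^\pm_g$:
\begin{itemize}\it
\item[$\circ$] $\mathcal S^+_g$ is uniruled exactly for $g\leq 7$, and $\mathcal S^-_g$ exactly for $g\leq 11$, \cite{F}, \cite{FV1};
\item[$\circ$] $\mathcal S^-_g$ is unirational for $g\leq 9$, \cite{FV1}, \cite{FV2};
\item[$\circ$] $\mathcal S^\pm_g$ is rational for $g\leq 4$, see \cite{TZ} and \cite{PV} for $g=4$.
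\end{itemize}
For $r\geq 3$, Pernigotti and Verra \cite{PV} proved the rationality of $\mathcal S^{1/4\pm}_3$ and $\mathcal S^{1/3}_4$. This left two spaces in genus $g\leq 4$, namely $\mathcal S^{1/6-}_4$ and $\mathcal S^{1/6+}_4$. Their degrees over $\mathcal M_4$ are $787320$ and $892296$, and \cite{PV} reports no sign that they should even be uniruled. We prove:

\begin{theorem}\label{A} The moduli space of odd $6$-spin curves of genus $4$ is rational.\end{theorem}
\begin{theorem}\label{B} The moduli space of even $6$-spin curves of genus $4$ is unirational.\end{theorem}
\begin{corollary} For $2\leq g\leq 4$ all components of all the spaces $\mathcal S^{1/r}_g$ are unirational. All of them are rational, except possibly $\mathcal S^{1/6+}_4$.\end{corollary}

We have not been able to decide whether $\mathcal S^{1/6+}_4$ is rational.

The authors of \cite{PV} also single out the spaces $\mathcal S^{1/(g-1)}_g$, which they expect to be of general type with very few exceptions. The first case beyond their work is $g=5$. It gives a further exception, of degree $507904$ over $\mathcal M_5$.

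\begin{theorem}\label{C} The moduli space of odd $4$-spin curves of genus $5$ is rational.\end{theorem}

To our knowledge this is the first rationality result for a moduli space of $r$-spin curves with $r\geq3$ and $g\geq 5$.

In genus $4$ we start from the elliptic quartic $E$ which \cite{PV} attaches to a cube root of $\omega_C$. In the odd case this reduces the problem to the moduli space of genus one curves with four unordered points and a line bundle of order $3$. We prove the rationality of that fourfold by means of triple covers of the line. In the even case we obtain $(C,\eta)$ from a quadratic form of rank $4$ on the curve $\Pic^2E$. These forms move in four conic fibrations, to which we apply the base change argument of Enriques, cf.\ \cite{KM}. In genus $5$ the spin curve turns out to determine a rational normal quartic in its canonical space, and we write its equations in terms of that quartic.

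\medskip
\underline{Notation and conventions:}

$\circ$ Curves of genus one carry no marked point, unless one is specified.

$\circ$ $X/G$ denotes any model of the field of invariants. If $G$ acts generically freely on $X$, a $G$-linearized vector bundle descends to a dense open set of $X/G$. We use this without further comment.

$\circ$ When the indices $i,j,k,l$ occur together, they are a permutation of $1,2,3,4$.

\section{6-spin curves of genus 4}

A sixth root $\eta$ of $\omega_C$ is equivalent to the pair formed by the cube root $\eta^2$ and the theta characteristic $\eta^3$. We recall from \cite[\S2]{PV} how the cube roots are described.

\begin{lemma}\label{pv} Let $E\subset\PP^3$ be a smooth quartic of genus one, $Q\supset E$ a smooth quadric, $\epsilon\in\Pic^0E$ of order $3$, and $t\in|\epsilon(1)|$ a reduced divisor.
\begin{enumerate}
\item The curves $C\in|\OO_Q(3)|$ with $C\cdot E=3t$ form an affine space of dimension $4$. The general one is smooth.
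\item If $C$ is smooth, $\omega_C(-t)$ is a cube root of $\omega_C$ with square $\OO_C(t)$. It determines $t$ and $E$.
\item A general $3$-spin curve of genus $4$ arises in this way.
\end{enumerate}
\end{lemma}
\begin{proof} The restriction $H^0(\OO_Q(3))\to H^0(\OO_E(3))$ is onto, with kernel $H^0(\OO_Q(1))$. The union of $E$ and a general plane section is smooth along $t$, so (1) follows from Bertini's theorem. On $C$ we have $3t\in|\omega_C^2|$. Moreover $h^0(\OO_C(t))=1$, because $t$ lies in no plane, and $E$ is the only quadric section of $Q$ cutting $3t$. This gives (2). The data $(E,t)$, $Q$, $C$ depend on $4+1+4=9$ moduli, so (2) implies (3).
\end{proof}

\section{A rational fourfold related to $\mathcal S^{1/6-}_4$}

Let $\mathcal X$ be the moduli space of triples $(E,\epsilon,h)$, where $E$ has genus one, $\epsilon\in\Pic^0E$ has order $3$, and $h$ is a reduced effective divisor of degree $4$. It is irreducible of dimension $4$. A general pair $(E,h)$ has no automorphisms. We write $\mathcal X/\pm$ for the quotient by $\epsilon\mapsto\epsilon^{-1}$.

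Let $\mathbb G$ be the Grassmannian of pencils $\la u,v\ra$ of binary cubics, and let $W=u'v-uv'$ be the Wronskian, a binary quartic. Denote by $f$ a further binary cubic. In $\mathbb G\times|\OO_{\PP^1}(3)|$ we have three irreducible divisors:
$$D_1=\{\Res(u,v)=0\},\quad D_2=\{\la u,v\ra\text{ contains a cube}\},\quad D_3=\{\Res(W,f)=0\}.$$
The bidegrees of $D_1$ and $D_3$ are $(3,0)$ and $(3,4)$. The map $W:\mathbb G\to\PP^4$ is a linear projection of the Pl\"ucker quadric, finite of degree two. The inverse image of the discriminant hypersurface is $D_1\cup D_2$. Hence the covering involution exchanges $D_1$ and $D_2$. It preserves $D_3$ and commutes with $\PGL_2$.

Let $U$ be the complement of the three divisors. At a point of $U$ the pencil defines a triple cover $\phi:\PP^1\to\PP\la u,v\ra$ with four simple ramification points $r_i$. We set
$$E=\Big\{\sum_i\frac{u(r_i)}{f(r_i)}z_i^2=\sum_i\frac{v(r_i)}{f(r_i)}z_i^2=0\Big\}\subset\PP^3,\qquad h=E\cap\Big\{\sum_i z_i=0\Big\}.$$
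The pencil of quadrics through $E$ is the target of $\phi$, and its singular members are the four branch points. So $E$ is smooth, and the curve $\Pic^2E$ of rulings of these quadrics is the discriminant double cover of $\phi$. The Galois closure of $\phi$ is an \'etale cyclic triple cover of this curve. It defines a subgroup of order $3$ in $\Pic^0(\Pic^2E)=\Pic^0E$. The choice of a generator $\epsilon$ gives an \'etale double cover $\tilde U\to U$.

\begin{lemma} $\tilde U/\PGL_2$ is birational to $\mathcal X$.\end{lemma}
\begin{proof} It suffices to invert the map $U/\PGL_2\dashrightarrow\mathcal X/\pm$. Take a general $(E,\epsilon^{\pm1},h)$ and embed $E$ by $|h|$. There are coordinates, unique up to order and a common factor, in which the quadrics through $E$ are diagonal and $h$ is cut by $\sum z_i$. The triple cover of $\Pic^2E$ defined by $\epsilon^{\pm1}$ is Galois over the pencil of quadrics, with group $\mathfrak S_3$. Its quotient by a transposition is $\phi$, which is thus determined up to $\PGL_2$. The coefficient of $z_i^2$ is a linear form on the pencil which vanishes at $\phi(r_i)$. These four forms determine the values $f(r_i)$ up to a common factor, hence they determine $f$.
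\end{proof}

\begin{lemma} $\tilde U$ is equivariantly birational to the double cover
\begin{equation}\label{cover} w^2=\Res(u,v)\,\Res(W,f).\end{equation}
\end{lemma}
\begin{proof} Fix the pencil and let $f(r_1)$ turn once around $0$. The monodromy of $E$ is $z_1\mapsto-z_1$. This involution has fixed points on $E$, so it inverts $\epsilon$. Hence $\tilde U$ is branched along $D_3$. The class of the branch divisor is divisible by two, so this divisor is $D_1+D_3$ or $D_2+D_3$. The involution of $\mathbb G$ reduces the second case to the first. The branch divisor determines the cover, and the action of a connected group has at most one lifting.
\end{proof}

\begin{theorem}\label{X} $\mathcal X$ is rational.\end{theorem}
\begin{proof} Three general cubics satisfy a unique linear syzygy $\ell_1u+\ell_2v+\ell_3f=0$. Here $\ell_1,\ell_2$ are independent and $\ell_3\neq0$. Choose an affine coordinate $x$ for which $\ell_3$ vanishes at infinity. After a translation and a change of basis of the pencil we have
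$$f=x^3+ax+b,\qquad u=xv-f,\qquad\deg v\leq2.$$
Only the homotheties of $x$ remain of the group $\PGL_2$.

Let $p_1,p_2,p_3$ be the roots of $f$, and write $v-f'=cy$, with $c\in\CC$ and $y$ monic of degree two. The leading coefficient of $u$ is $c+2$, and $W=v^2-f'v+fv'$. Therefore, up to signs,
$$\Res(u,v)=(c+2)\prod v(p_i),\qquad\Res(W,f)=c^3\prod v(p_i)\,y(p_i).$$
After dividing $w$ by a constant multiple of $c^2\prod v(p_i)$, equation (\ref{cover}) becomes
$$w^2=(1+2/c)\,\Res(f,y).$$
This can be solved for $c$. So $a$, $b$, $w$ and the two coefficients of $y$ are free coordinates. The homotheties act on them with weights $2,3,3,1,2$. Hence $\mathcal X$ is birational to a weighted projective space.
\end{proof}

\section{The rationality of $\mathcal S^{1/6-}_4$}

Let $(E,\epsilon,h)$ be general and embed $E$ by $|h|$. A general quadric $Q\supset E$ meets the plane of $h$ in a smooth conic $L$. Choosing $Q$ amounts to choosing the cross-ratio of $h$ on $L$. The curve $D=E+L\in|\OO_Q(3)|$ has its nodes at $h$, and $\omega_D=\OO_D(1)$. We fix a line bundle $\lambda$ of degree one on $L$, with $\lambda^2=\omega_D|_L$.

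\begin{lemma}\label{td} The following data are equivalent:
\begin{enumerate}
\item divisors $t\in|\epsilon(1)|$ and $d\in|\lambda^3|$, disjoint from $h$, with $3t+2d\in|\omega_D^3|$;
\item an isomorphism $u:\epsilon|_h\to\lambda|_h$, up to a scalar.
\end{enumerate}
\end{lemma}
\begin{proof} Trivialize $\epsilon^3$, and trivialize $\omega_D|_h$ by residues along $E$. The restrictions
$$H^0(\epsilon(1))\to H^0(\epsilon|_h),\qquad H^0(\lambda^3)\to H^0(\lambda^3|_h)$$
are isomorphisms. Condition (1) says that $t$ and $d$ have equations $s$ and $c$ with $s^3=c^2\neq0$ at each point of $h$. This holds if and only if $s|_h=u^2$ and $c|_h=u^3$ for a nowhere zero section $u$ of $\epsilon^{-1}\otimes\lambda|_h$, namely $u=c/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] Over $\CC(\mathcal X)$ the class $\epsilon$ is represented by a line bundle, since the obstruction in the Brauer group is killed by $3$ and by $4$. So the spaces $H^0(\epsilon|_h)$ form a vector bundle of rank $4$ over an open set of $\mathcal X$. Let $\mathbb P_a$ be its Grassmann bundle of two-dimensional subspaces.

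A general such subspace is the same as an embedding of $h$ in a projective line $L$, together with an isomorphism $u$ up to a scalar. By Lemma \ref{td}, $\mathbb P_a$ is birational to the moduli space of the triples $(D,t,d)$. For a general triple, $t$ and $d$ are reduced. The cubic sections of $Q$ containing the scheme $3t+2d\subset D$ form a pencil. These pencils give a $\mathbf P^1$-bundle $\mathbb P_b\to\mathbb P_a$, which has the section $D$. By Theorem \ref{X}, $\mathbb P_b$ is rational of dimension $4+4+1=9$.

Since $D$ is smooth at the base points, a general member $C$ of the pencil is smooth. It satisfies $C\cdot E=3t$ and $C\cdot L=2d$. Put $\eta=\OO_C(t-d)$. Then
$$\eta^3\cong\OO_C(d),\qquad\eta^4\cong\OO_C(t),\qquad\eta^6\cong\omega_C.$$
The points of $d$ are not collinear, so $h^0(\eta^3)=1$. We obtain a rational map $\mathbb P_b\dashrightarrow\mathcal S^{1/6-}_4$. The pair $(C,\eta)$ determines $d$ and $L$, and by Lemma \ref{pv} also $t$ and $E$. So the map is generically injective. Its target is irreducible of dimension $9$, hence it is birational.
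\end{proof}

\section{Quadratic forms related to $\mathcal S^{1/6+}_4$}

Let $K_0$ be the function field of the moduli space of data $(E,\epsilon,t_1,\dots,t_4)$, where $\epsilon$ has order $3$ and the points $t_i\in E$ are ordered.

\begin{lemma} $K_0$ is purely transcendental over $\CC$.\end{lemma}
\begin{proof} Take $t_4$ as origin and write $E$ as $y^2+a_1xy+a_3y=x^3$, with $\epsilon$ given by $(0,0)$. Three points $(x_i,y_i)$ lie on such a curve if and only if
$$\det(1,x_i,x_i^3/y_i)=\det(1,x_i,y_i),$$
and they determine it. They are taken modulo $(x,y)\mapsto(c^2x,c^3y)$. The substitution $(x,y)\mapsto(ax,by)$ multiplies the ratio of the two sides by $a^3/b^2$. Hence $(x_1:x_2:x_3)$ and $(y_1:y_2:y_3)$ define a birational map to $\PP^2\times\PP^2$.
\end{proof}

From now on $E$ is the generic curve over $K_0$, and $\Pic\,E$ is written additively. The points $t_i$ are linearly independent in $\Pic\,E\otimes\mathbb Q$. We put $t=\sum t_i$ and $H=t-\epsilon$, and we embed $E$ in $\PP^3$ by $H$.

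Let $J=\Pic^2E$ and $K_2=K_0(J)$. Let $z_3\in J(K_2)$ be the generic point, and put
$$z_4=t+\epsilon-z_3.$$
We denote by a bar the involution of $K_2$ exchanging $z_3$ and $z_4$, and by $K$ its fixed field. Then $K$ is purely transcendental over $K_0$, and $K_2=K(\sqrt D)$ for some $D\in K$. For a purely transcendental extension $K'$ of $K$ we put $K_2'=K'\otimes_KK_2$.

Let $\mathcal V$ be the direct image on $J$ of a Poincar\'e bundle, so that $\mathcal V_z=H^0(z)$. For $p\in E$ let $\mathcal K_p\subset\mathcal V$ be the line subbundle of sections vanishing at $p$. The line bundles $\mathcal V/\mathcal K_p$ have the same degree and are pairwise non-isomorphic. For $p\ne q$ the exterior product $\mathcal K_p\otimes\mathcal K_q\to\det\mathcal V$ has a single, simple zero at $p+q\in J$. Hence
$$\mathcal Hom(\mathcal K_p\otimes\mathcal K_q,\det\mathcal V)\cong\OO_J([p+q]),$$
and by continuity this holds for $p=q$ too. Fix over $K_0$ a nonzero section $\vartheta_{ij}=\vartheta_{ji}$ of this bundle for $(p,q)=(t_i,t_j)$.

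A symmetric matrix $G=(G_{ij})\in\mathbf A^{10}$ defines a quadratic form
$$G(z)=(G_{ij}\vartheta_{ij}(z))$$
on $\bigoplus\mathcal K_{t_i}$, with values in $\det\mathcal V$. We also regard it as a map $\bigoplus\mathcal K_{t_i}\to\bigoplus\mathcal V/\mathcal K_{t_i}$. If its determinant is not identically zero, it has four zeros, with sum $2t$. We consider the $K$-variety
$$\mathcal Z=\{G\in\mathbf A^{10}\ \mid\ \det G(z_3)=\det G(z_4)=0\}.$$
The two remaining zeros $z_1,z_2$ then satisfy $z_1+z_2=H$. A generator $v_k$ of the kernel of $G(z_k)$ has components $v_{ik}\in H^0(z_k)$, where $v_{ik}$ vanishes at $t_i$.

We trivialize the fibres of $\mathcal K_{t_i}$ and $\det\mathcal V$ at $z_3$ over $K_2$, and use the conjugate trivializations at $z_4$. Let $c$ be the minor of $G(z_3)$ obtained by omitting the last row and column. We say that $G\in\mathcal Z(K')$ is \emph{general} if:
\begin{itemize}
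\item[(a)] all $G_{ij}$ and all principal $3\times3$ minors of $G(z_3)$ are nonzero;
\item[(b)] $\det G(z)\not\equiv0$, and $z_1$ is not algebraic over $K$;
\item[(c)] the four vectors $(v_{i3},v_{i4})$ form a basis of $H^0(z_3)\oplus H^0(z_4)$;
\item[(d)] $K(G)$ has transcendence degree $8$ over $K$.
\end{itemize}

\begin{proposition}\label{param} For every $\gamma\in K_2^*$ there are a purely transcendental extension $K'/K$, a general $G\in\mathcal Z(K')$ and $\kappa\in K_2'$ such that
$$\kappa\bar\kappa=1,\qquad\kappa^2=\gamma c/\overline{\gamma c}.$$
Moreover an automorphism of $K'/K$ fixes $G$ and sends $\kappa$ to $-\kappa$.
\end{proposition}
\begin{proof} Put $\theta_{ij}=\vartheta_{ij}(z_3)\in K_2^*$. We have
\begin{equation}\label{notK}
\theta_{ij}^2/\theta_{ii}\theta_{jj}\notin K\quad(i\neq j),\qquad\theta_{13}\theta_{24}/\theta_{14}\theta_{23}\notin K.
\end{equation}
Indeed these are functions of degree two on $J$, whose fibres have sum $2t_i+2t_j$ and $t$ respectively. For such a function in $K$ the sum is $t+\epsilon$.

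\emph{Step 1: a tridiagonal point.} Let $X$ be a variable and $\Delta=X\theta_{11}\theta_{22}-\theta_{12}^2$. By (\ref{notK}), $u=\bar\Delta/\Delta$ has degree one in $X$, and there are unique $Y,Z\in K(X)$ with
$$Y\theta_{33}\theta_{44}-Z\theta_{34}^2=\theta_{11}\theta_{44}\theta_{23}^2/\Delta.$$
Again by (\ref{notK}), $Y/Z$ is nonconstant and is finite at $X=\infty$. Let $G^0$ be the tridiagonal matrix with diagonal $(1,X,Y,1/Z)$ and $G_{12}=G_{23}=G_{34}=1$. Then
$$Z\det G^0(z)=(X\vartheta_{11}\vartheta_{22}-\vartheta_{12}^2)(Y\vartheta_{33}\vartheta_{44}-Z\vartheta_{34}^2)-\vartheta_{11}\vartheta_{44}\vartheta_{23}^2,$$
so $G^0\in\mathcal Z(K(X))$. As a function of $X$, $\det G^0(2t_4)$ has a pole at infinity, while $\det G^0(2t_1)$ is a nonzero function without a pole there. So the divisor of $\det G^0(z)$ moves with $X$, which is (b).

The kernel of $G^0(z_3)$ is spanned by the vector $\alpha$ with
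$$\alpha_1=1,\quad\alpha_2=-\theta_{11}/\theta_{12},\quad\alpha_3=\Delta/\theta_{12}\theta_{23},\quad\alpha_4=-Z\theta_{34}\alpha_3/\theta_{44}.$$
In particular all principal $3\times3$ minors are nonzero. The ratio $\bar\alpha_i/\alpha_i$ lies in $K_2^*$ for $i=1,2$, and in $K_2^*u$ for $i=3,4$. The determinant in (c) is a combination of the six products $\alpha_i\alpha_j\bar\alpha_k\bar\alpha_l$, with coefficients in $K_2^*$. Divided by $\prod\alpha_i$ it is a polynomial in $u$ with exactly one term of degree two. So (c) holds.

\emph{Step 2: the tangent space at $G^0$.} It is defined by $\sum\dot G_{ij}\theta_{ij}\alpha_i\alpha_j=0$ and by the equation with conjugate coefficients. The ratios $\pi_{ij}=\overline{\theta_{ij}\alpha_i\alpha_j}/\theta_{ij}\alpha_i\alpha_j$ are not all equal. So $\mathcal Z$ is smooth of dimension $8$ at $G^0$. Let $T_i$ be the space of tangent vectors supported on the $i$-th row and column. Then $\dim T_i\geq2$. We claim that
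\begin{equation}\label{sum} T_{G^0}\mathcal Z=T_1\oplus T_2\oplus T_3\oplus T_4.\end{equation}

In a relation $\sum\dot G^{(i)}=0$, with $\dot G^{(i)}\in T_i$, all diagonal entries vanish. The matrix $b_{ij}=\dot G^{(i)}_{ij}\theta_{ij}\alpha_i\alpha_j$ is skew, and $\sum_jb_{ij}=\sum_j\pi_{ij}b_{ij}=0$. Eliminating the $b_{i4}$ leaves three equations in $b_{12},b_{23},b_{31}$, with determinant
$$(\pi_{12}-\pi_{14})(\pi_{23}-\pi_{24})(\pi_{13}-\pi_{34})-(\pi_{13}-\pi_{14})(\pi_{12}-\pi_{24})(\pi_{23}-\pi_{34}).$$
Its term of degree two in $u$ is $\pi_{12}(\pi_{14}\pi_{23}-\pi_{13}\pi_{24})$, which is nonzero by (\ref{notK}). This proves (\ref{sum}).

\emph{Step 3: four base changes.} Let $f_i:\mathcal Z\to\mathbf A^6$ forget the $i$-th row and column. By (\ref{sum}) it is smooth at $G^0$, of relative dimension two. Over a neighbourhood of $f_i(G^0)$ the equations of a fibre read $G_{ii}=q=\bar q$, where $q$ is a quadratic form in the three entries $G_{ij}$, $j\neq i$. So the fibres are quadric cones in $\mathbf A^3$. The component of such a cone through a smooth rational point is rational.

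Working over $K(X)$, put $R_0=\{G^0\}$. Inductively, let $R_i$ be the component of $R_{i-1}\times_{\mathbf A^6}\mathcal Z$, formed by means of $f_i$, through the smooth point $(G^0,\dots,G^0)$. We map it to $\mathcal Z$ by the last projection. The diagonal is a section of $R_i\to R_{i-1}$, so each $R_i$ is rational over $K(X)$. By (\ref{sum}) the map $R_4\to\mathcal Z$ is \'etale at $(G^0,\dots,G^0)$.

Let $K''$ be the function field of $R_4$, and $(G^0,\dots,G^4)$ its generic point. Then $G=G^4$ is a generic point of the component of $\mathcal Z$ through $G^0$. This component dominates $\mathbf A^6$ under each $f_i$. Together with Step 1, this shows that $G$ is general.

\emph{Step 4: the square root.} The principal $3\times3$ minors of a symmetric $4\times4$ matrix of rank three, if nonzero, differ by squares. The matrices $G^{i-1}(z_3)$ and $G^i(z_3)$ share one such minor. Hence $c=\nu^2\theta_{44}\Delta/Z$ for some $\nu\in K_2''$. Let $y$ be a new variable. The equation
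$$\gamma\theta_{44}\Delta\big/\overline{\gamma\theta_{44}\Delta}=\Big(\frac{y+\sqrt D}{y-\sqrt D}\Big)^2$$
defines $X$ as an element of $K(y)$, invariant under $y\mapsto D/y$. We take $K'=K''\otimes_{K(X)}K(y)$ and $\kappa=\nu(y+\sqrt D)/\bar\nu(y-\sqrt D)$. The required automorphism is $y\mapsto D/y$.
\end{proof}

\section{The unirationality of $\mathcal S^{1/6+}_4$}

Let $G\in\mathcal Z(K')$ be general. We construct a $6$-spin curve over the algebraic closure of $K'$. It will be the locus where two Lagrangian subbundles meet, a standard source of self-dual sheaves, cf.\ \cite{EPW}.

\subsection{A Lagrangian subspace} The points $z_1,\dots,z_4$ are distinct. We normalize $v_3$ so that its last coordinate is $1$, and take $v_4=\bar v_3$. We choose $v_1,v_2$ compatibly with the Galois action too. Fix a nonzero regular differential $dz$ on $J$ over $K_0$. The residue of $G(z)^{-1}dz$ at $z_k$ is $v_k\otimes v_k\otimes\omega_k$, where $\omega_k$ is a symplectic form on $H^0(z_k)$. Put
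$$\mathbb S=H^0(z_1)\oplus H^0(z_2),\quad\mathbb S'=H^0(z_3)\oplus H^0(z_4),\quad\lambda_i=(v_{i1},\dots,v_{i4})\in\mathbb S\oplus\mathbb S'.$$

\begin{lemma}\label{lag} The $\lambda_i$ are a basis of a Lagrangian subspace $\Lambda$ for $\sum\omega_k$. A nonzero element of $\Lambda$ vanishes at $p\in E$ if and only if, for some $i$, $p=t_i$ and the element is a multiple of $\lambda_i$.
\end{lemma}
\begin{proof} For $i\neq j$ the residue theorem, applied to $\vartheta_{ij}\,(G(z)^{-1})_{ij}\,dz$, gives $\sum_k\omega_k(v_{ik},v_{jk})=0$.

Suppose that $\sum n_j\lambda_j$ vanishes at $p$. Let $\psi:\bigoplus\mathcal K_{t_j}\to\mathcal V/\mathcal K_p$ be $n_j$ times the natural map on the $j$-th summand. It kills every $v_k$. So $\psi\circ G(z)^{-1}$ is a regular map $\bigoplus\mathcal V/\mathcal K_{t_j}\to\mathcal V/\mathcal K_p$. If $p\notin t$ this map is zero, so all $n_j$ vanish. In particular the $\lambda_j$ are independent. If $p=t_i$, then $\psi$ is a multiple of the $i$-th row of $G(z)$. Since $\psi$ kills $\mathcal K_{t_i}$ and $G_{ii}\neq0$, again $\psi=0$. So $n_j=0$ for $j\neq i$.
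\end{proof}

By (c), $\Lambda$ is the graph of an isomorphism $\Phi:\mathbb S'\to\mathbb S$ which reverses the sign of the symplectic form.

\subsection{The curve} Let $Q\supset E$ be the smooth quadric whose rulings cut $z_1$ and $z_2$. Put $\mathcal U=\OO_Q(1,0)\oplus\OO_Q(0,1)$, so that $H^0(\mathcal U)=\mathbb S$. Let $M=H-z_3$ and $\bar M=H-z_4$. Since $3\epsilon=0$ we have $M+\bar M=t$.

Choose over $K_2$ a basis $\mu_1,\mu_2$ of $H^0(z_3)$, and a basis $e_1,e_2$ of $H^0(M)$ such that $e_1/e_2$ takes the values $0,1,\infty$ at $t_1,t_2,t_3$. Then $e_1\bar e_2-e_2\bar e_1$ vanishes at these three points, so its divisor is $t$. For $W=H^0(M)\oplus H^0(\bar M)$ we define
$$\sigma:W\otimes\OO_Q\to\mathcal U(1),\qquad\sigma(e)=(e\mu_2)\,\Phi\mu_1-(e\mu_1)\,\Phi\mu_2\quad\text{for }e\in H^0(M),$$
and by the conjugate formula on $H^0(\bar M)$. Here $e\mu_a\in H^0(H)$ is a linear form on $\PP^3$.

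The bivector dual to $\omega_3+\omega_4$ is carried by $\Phi$ into $\wedge^2H^0(z_1)\oplus\wedge^2H^0(z_2)$, which maps to zero in $H^0(\det\mathcal U)$. Hence, with $r=\omega_3(\mu_1,\mu_2)$, there is a linear form $\ell$ such that
$$\Phi\mu_1\wedge\Phi\mu_2=r\ell,\qquad\Phi\bar\mu_1\wedge\Phi\bar\mu_2=-\bar r\ell.$$
The quadric $\det(e_a\mu_b)$ contains $E$. On $Q$ it equals $\varepsilon q$, where $q$ is a fixed quadric through $E$ over $K_0$ and $\varepsilon\in K_2'$ is nonzero. With $\beta=r\varepsilon$ we obtain
\begin{equation}\label{beta}
\sigma(e_1)\wedge\sigma(e_2)=\beta q\ell,\qquad\sigma(\bar e_1)\wedge\sigma(\bar e_2)=-\bar\beta q\ell.
\end{equation}

\begin{lemma} There is $\gamma\in K_2^*$, independent of $K'$ and $G$, with $-\beta/\bar\beta=\gamma c/\overline{\gamma c}$.\end{lemma}
\begin{proof} Write $\det G(z)=\chi(z)\psi(z)$, where $\chi$ is a fixed section over $K$ with divisor $[z_3]+[z_4]$. Then $\psi$ is the pull-back to $J$ of a linear form on the pencil of quadrics through $E$. This form is defined over $K'$ and vanishes at $Q$. So $\psi(z_3)$ equals $\varepsilon$, up to a factor in $K'$ and a fixed factor in $K_2$. By Cramer's rule, $r$ is a fixed multiple of $c/\psi(z_3)$. Hence $\beta\in\gamma_0cK'^*$ for a fixed $\gamma_0\in K_2^*$. Take $\gamma=\gamma_0\sqrt D$.
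\end{proof}

We now take $K',G,\kappa$ as in Proposition \ref{param}, for this $\gamma$. Thus $\beta+\kappa^2\bar\beta=0$. Let $W_0\subset W$ be spanned by $e_1+\kappa\bar e_1$ and $e_2+\kappa\bar e_2$, and put
$$\mathcal F={\rm coker}\,(W_0\otimes\OO_Q\to\mathcal U(1)).$$
The determinant of this map is
\begin{equation}\label{eqC}
2\beta q\ell+\kappa\big(\sigma(e_1)\wedge\sigma(\bar e_2)-\sigma(e_2)\wedge\sigma(\bar e_1)\big).
\end{equation}
Let $C$ be its zero scheme. Since $\kappa\bar\kappa=1$, the space $W_0$ is stable under conjugation. The construction is also symmetric in $z_1,z_2$. So $C\subset\PP^3$ and the isomorphism class of $\mathcal F$ are Galois invariant over $K'$.

\begin{lemma} $C$ is an integral cubic section of $Q$ with $C\cdot E=3t$, and it is smooth along $t$. Moreover
\begin{equation}\label{dual}\mathcal Hom(\mathcal F,\OO_C(3))\cong\mathcal F(-2t).\end{equation}
\end{lemma}
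\begin{proof} On $E$ the map $\sigma$ factors through a map $\sigma_E:M\oplus\bar M\to\mathcal U(1)|_E$. Its image at $p$ consists of the values $(\Phi\mu)(p)$, where $\mu\in\mathbb S'$ vanishes at $p$. By Lemma \ref{lag}, $\det\sigma_E$ vanishes only at the $t_i$. It is a section of $3H-t=2t$ and the $t_i$ are independent, so its divisor is $2t$. The restriction of (\ref{eqC}) to $E$ is $\kappa(e_1\bar e_2-e_2\bar e_1)\det\sigma_E$. Hence $C\cdot E=3t$.

A component of $C$ cuts on $E$ a divisor $\sum n_it_i\sim az_1+bz_2$, where $(a,b)$ is its bidegree. Condition (b) forces $a=b$. Then $n_i=a$ for all $i$, and $a\epsilon=0$. So $a=3$, and $C$ is integral.

Suppose $C$ is singular at $t_i$. By Proposition \ref{param} so is the curve defined with $-\kappa$. Adding the two equations we find $\ell(t_i)=0$. Then the plane $\{\mu\in\mathbb S'\mid(\Phi\mu)(t_i)=0\}$ meets both summands of $\mathbb S'$. It contains $(v_{i3},v_{i4})$, hence also $(v_{i3},0)$. Both $v_{i3}$ and $v_{i4}$ are nonzero by (a). This contradicts Lemma \ref{lag}.

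Give $W$ the symplectic form for which the two summands are orthogonal, $\omega(e_1,e_2)=\beta$ and $\omega(\bar e_1,\bar e_2)=\bar\beta$. Then $W_0$ is Lagrangian. The map $\sigma$ is surjective on $E-t$. It is surjective off $E$ too, since there $q\neq0$ and $\Phi$ is onto. By (\ref{beta}) its kernel on $Q-t$ is Lagrangian.

Let $\mathcal F'$ be the left side of (\ref{dual}). It is the cokernel of the transposed map $\mathcal U(1)^*\to W_0^*\otimes\OO_Q$. On $Q-t$ the form $\omega$ identifies this map with $\ker\sigma\to(W/W_0)\otimes\OO_Q$, whose cokernel is $\mathcal F$. Both sheaves are torsion free on $C$. So $(W/W_0)\otimes\OO_Q\to\mathcal F$ induces an injection $\mathcal F'\to\mathcal F$, with the same cokernel as $\sigma$. This cokernel has length $\chi(\mathcal F)-\chi(\mathcal F')=10-2=8$. Its restriction to $E$ already has length two at each $t_i$. Hence $\mathcal F'=\mathcal F(-2t)$.
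\end{proof}

\subsection{The moduli map}

\begin{lemma} $C$ is smooth, and $[C]$ is the generic point of $\mathcal M_4$.\end{lemma}
\begin{proof} The torus of diagonal matrices acts on $\mathcal Z$ by congruence. By (d), the point $z_3$ and the orbit of $G$ depend on $1+4=5$ parameters over $K_0$. We show that $(Q,C)$ determines them up to finitely many choices. Then $(Q,C)$ is the generic member of the five-dimensional family of Lemma \ref{pv}, and the statement follows.

A plane curve singularity which is not simple has $\delta\geq6$. So the singularities of $C$ are simple. By \cite{GK}, such a singularity carries only finitely many torsion free modules of rank one. Two locally isomorphic solutions $\mathcal F$ of (\ref{dual}) differ by a $2$-torsion element of the algebraic group $\Pic^0C/{\rm Stab}(\mathcal F)$. So there are finitely many possibilities for $\mathcal F$.

The bundle $\mathcal U(1)^*$ has no cohomology. Hence $\mathcal F$ determines the surjection $\mathcal U(1)\to\mathcal F$ up to ${\rm Aut}\,\mathcal U$, and $\sigma(W)\subset H^0(\mathcal U(1))$ is the inverse image of $H^0(\mathcal F(-2t))$. On $E$ this space generates the subsheaf $M\oplus\bar M$. Since $M\not\cong\bar M$, we recover $\{z_3,z_4\}$ and, up to scalars, the two components of $\sigma_E$.

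The multiplication maps $H^0(z_a)\otimes H^0(z_b)\to H^0(z_a+z_b)$ are bijective for $a\neq b$. So we recover $\Lambda$, up to rescaling the four summands $H^0(z_k)$. By Lemma \ref{lag} we then know the $v_{ik}$ up to factors $a_ib_k$. Finally, if $G$ and $G'$ have the same kernels at $z_1,\dots,z_4$, then $G'(z)G(z)^{-1}$ is regular, hence a constant diagonal matrix. It is scalar, because $G,G'$ are symmetric and all $G_{ij}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] Put $\eta=\mathcal F(-2)$. By (\ref{dual}) we have $\eta^2\cong\omega_C^{-1}(2t)\cong\omega_C(-t)$. So $\eta^6\cong\omega_C$ and $\eta^3\cong\mathcal F(-1)(-t)$. The pair $(C,\eta)$ defines a $K'$-point of $\mathcal S^{1/6}_4$ over the generic point of $\mathcal M_4$. Since $K'$ is purely transcendental over $\CC$, it only remains to check that $\eta^3$ is even.

We have $H^0(\mathcal F(-1))=\mathbb S$. Let $\Pi_i\subset\mathbb S$ and $\Pi_i'\subset\mathbb S'$ be the Lagrangian planes of sections vanishing at $t_i$. At $t_i$ the map $\sigma$ and its restriction to $W_0$ both have rank one, so they have the same image. Therefore the sections of $\mathcal F(-1)$ vanishing at $t_i$ form the hyperplane
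$$\Pi_i+\Phi\Pi_i'=(\Pi_i\cap\Phi\Pi'_i)^\perp=(v_{i1},v_{i2})^\perp.$$
The four vectors $(v_{i1},v_{i2})$ span $\mathbb S$. Hence $h^0(\eta^3)=0$.
\end{proof}

\section{Odd 4-spin curves of genus 5}

The notation of this section and the next is independent of the preceding ones.

\subsection{Quadrics through a rational normal quartic} Fix a rational normal quartic $\Gamma\subset\PP^4$, so that linear forms on $\PP^4$ are binary quartics. Let $\mathbb U=H^0(\mathcal I_\Gamma(2))^*$, and let $\varphi$ be the tautological $\mathbb U$-valued quadratic form on $\PP^4$.

Let $x$ be a linear form cutting four distinct points $d_1,\dots,d_4$ on $\Gamma$, and put $d=\sum d_i$. Choose an affine coordinate $t$ on $\Gamma$, with $t(d_i)=t_i$ finite. Put $t_{ij}=t_i-t_j$ and $z_i=x/(t-t_i)$. Then $x,z_1,\dots,z_4$ are coordinates on $\PP^4$, and the components of $\varphi$ are
$$\varphi_{ij}=t_{ij}z_iz_j-x(z_i-z_j).$$
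These are the minors of the matrix with columns $(t_iz_i+x,\,z_i)$. They map $\PP^4$ birationally onto the Pl\"ucker quadric. So they satisfy a unique quadratic relation $\la\varphi,\varphi\ra=0$. We fix this nondegenerate, $\PGL_2$-invariant form on $\mathbb U$. In the coordinates $w_{ij}=-w_{ji}$ it is proportional to the Pfaffian $w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}$. The coordinate axes depend only on $d$. Let $Z_i\subset\mathbb U$ be defined by $w_{jk}=w_{jl}=w_{kl}=0$.

For nonzero numbers $a_{ij}=a_{ji}$ consider the three-dimensional space
$$\mathbb L=\{(a_{ij}(s_i-s_j))\ \mid\ s\in\CC^4\}\subset\mathbb U.$$
We call it \emph{admissible} if $a_{12}a_{34}$, $a_{13}a_{24}$, $a_{14}a_{23}$ are distinct. Admissible spaces form a family of dimension $5$. They have the following properties.
\begin{itemize}
\item[(i)] $\mathbb L\cap Z_i$ is spanned by an isotropic vector $r_i$, with coordinates $w_{ij}=a_{ij}$. Since $\la r_i,r_j\ra\neq0$ for $i\ne j$, the space $\mathbb L$ is nondegenerate.
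\item[(ii)] $\mathbb L^\perp$ is the admissible space defined by $a^*_{ij}=1/a_{kl}$.
\item[(iii)] A nonzero $w\in\mathbb L$ has at least three nonzero coordinates, and exactly three only if it lies in some $Z_i$.
\item[(iv)] The admissible spaces containing a given $w\neq0$ form a family of dimension at most $3$. If no coordinate of $w$ vanishes, they are given by $a_{ij}=w_{ij}/(s_i-s_j)$, with $s$ in an open subset of the plane $\PP(\CC^4/\CC)$.
\end{itemize}
One checks (iii) and (iv) by listing the possible equalities among the $s_i$.

\subsection{The parameter space} We consider quadruples $(x,\mathbb L,v,m)$. Here $\mathbb L$ is admissible for $x$, $m$ is a vector of $\mathbb L$, and $v$ assigns to the four points $d_i$ four distinct points of the isotropic conic in $\PP\mathbb L$. We lift these points to vectors $v_i$ with $\sum v_i=0$, which are unique up to a common factor.

The polynomial $\Omega=\sum v_i\,x/(t-t_i)$ has degree at most two in $t$. Its values at the $t_i$ are isotropic, so $\la\Omega,\Omega\ra=\delta x$ for a constant $\delta$. Put $y_i=\la m,v_i\ra$. Let $\mathcal D$ be the variety of quadruples for which $\delta$, $\la m,m\ra$, the $y_i$ and their differences are all nonzero. For a point of $\mathcal D$ we define
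$$\ell=xm-2\delta^{-1}\la m,\Omega\ra\,\Omega.$$
This is an $\mathbb L$-valued binary quartic, that is, an $\mathbb L$-valued linear form on $\PP^4$. Evaluating at the $t_i$ we find
\begin{equation}\label{li}
\ell\equiv\sum\ell_iz_i\pmod x,\qquad\ell_i=-2\delta^{-1}y_i\,x'(t_i)\,v_i.
\end{equation}
On $\Gamma$ the vector $\ell/x$ is the reflection of $m$ along $\Omega$. Hence there is a unique $n\in\mathbb U$ such that
\begin{equation}\label{defn}
\la\ell,\ell\ra-\la m,m\ra x^2=2\la n,\varphi\ra.
\end{equation}
None of this depends on the coordinate $t$.

\begin{lemma}\label{nn} There is a constant $c_0\neq0$ such that $\la n,n\ra=c_0\,{\rm disc}(x)\,y_1y_2y_3y_4/\delta^2$.\end{lemma}
\begin{proof} Suppose first that $x$ is monic. Since $\sum v_i=0$, we have $\la v_i,v_j\ra=\la v_k,v_l\ra$, and the three numbers $k_a=\la v_1,v_{a+1}\ra$ have sum zero. So do $\lambda_1=t_{12}t_{34}$, $\lambda_2=-t_{13}t_{24}$, $\lambda_3=t_{14}t_{23}$. Moreover
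$$\delta=2\sum_{i<j}\la v_i,v_j\ra\,t_kt_l=2(k_2\lambda_1-k_1\lambda_2).$$
Restricting (\ref{defn}) to $x=0$ shows that $\la n,n\ra$ is the Pfaffian of $(\la\ell_i,\ell_j\ra/t_{ij})$, up to a nonzero factor depending only on $x$. By (\ref{li}), up to another such factor, this Pfaffian is
$$\frac{y_1y_2y_3y_4}{\delta^4}\sum_a\frac{k_a^2}{\lambda_a}=-\frac{y_1y_2y_3y_4}{\delta^4}\cdot\frac{(k_2\lambda_1-k_1\lambda_2)^2}{\lambda_1\lambda_2\lambda_3}=-\frac{y_1y_2y_3y_4}{4\delta^2\lambda_1\lambda_2\lambda_3}.$$
Replacing $x$ by $cx$ multiplies $\delta$ by $c$ and $n$ by $c^2$. So $\la n,n\ra\delta^2/\prod y_i$ is a function of $x$ alone, homogeneous of degree $6$. It has no zeros or poles where ${\rm disc}(x)\neq0$. Hence it is a multiple of ${\rm disc}(x)$.
\end{proof}

We define
$$\mathcal T=\{(x,\mathbb L,v,m)\in\mathcal D\ \mid\ \la n,n\ra=\la m,m\ra\}.$$
The group $\mathbb H=\PGL_2\times\CC^*$ acts on $\mathcal T$, where $c\in\CC^*$ sends $(x,m)$ to $(cx,c^{-2}m)$.

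\subsection{The curve} For a point of $\mathcal T$ we put
$$\Psi=\varphi+x^2n,\qquad F=\Psi-x\ell,\qquad C=\{F\in\mathbb L^\perp\}\subset\PP^4.$$
These are unchanged by $\CC^*$, and $C$ is defined by three quadrics. From (\ref{defn}) and the equation of $\mathcal T$ we get the identity
\begin{equation}\label{rel}\la\Psi,\Psi\ra=\la x\ell,x\ell\ra.\end{equation}
On $C$ the decomposition $\Psi=F+x\ell$ is orthogonal. Hence $\la F,F\ra=0$ on $C$.

\begin{proposition}\label{smooth} On a dense open set of $\mathcal T$, the scheme $C$ is a smooth canonical curve of genus $5$. On it the divisor of $x$ is $2d$, and the zero scheme of $F$ is $d$.
\end{proposition}
\begin{proof} Fix a point $(x,\mathbb L_0,v,m)$ of $\mathcal T$. Let $\mathcal I$ be the variety of isometric embeddings $\iota:\mathbb L_0\to\mathbb U$ whose image $\mathbb L$ is admissible. It is smooth, of pure dimension $5+3=8$. Each $\iota$ gives a point $(x,\mathbb L,\iota v,\iota m)$ of $\mathcal T$, with the same $\Psi$ and with $F=\Psi-x\,\iota\ell$. It suffices to prove the statement for $\iota$ in a dense open set of $\mathcal I$.

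\emph{The hyperplane $x=0$.} Here the equations of $C$ say that $t_{ij}a_{kl}z_iz_j=s_i-s_j$ for some $s$. Taking Pfaffians we get $z_1z_2z_3z_4\,{\rm Pf}(t_{ij}a_{kl})=0$. For general $a$, some $z_i$ must vanish. Then $s$ is constant, and all products $z_iz_j$ vanish. So $C$ meets the hyperplane exactly at the $d_i$, and it is a complete intersection curve.

The differential of $F$ at $d_i$ maps the tangent space of the hyperplane isomorphically onto $Z_i$, which meets $\mathbb L^\perp$ in a line. The equation $\la r_i,F\ra$ has differential $-\la r_i,\iota\ell_i\ra dx$ at $d_i$, which is nonzero for general $\iota$. So $C$ is smooth at $d_i$ and tangent to the hyperplane, and $F|_C$ has a simple zero there. Since $\deg C=8$, the divisor of $x$ is $2d$.

\emph{Zeros of $F$ in the affine space $x=1$.} The map $\Psi$ has no zero there, because $\varphi$ is isotropic and $n$ is not. Suppose $\Psi(z)=\iota\ell(z)$. Given $z$ and $\mathbb L$, this leaves at most one parameter for $\iota$. By (iv), such pairs $(z,\iota)$ depend on at most $4+2+1$ parameters if no coordinate of $\Psi(z)$ vanishes, and on at most $3+3+1$ otherwise. So they do not dominate any component of $\mathcal I$.

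\emph{Smoothness in the affine space.} The total space $\mathcal C\subset\mathbf A^4\times\mathcal I$ of the family is defined by the functions $f_e=\la\iota e,\Psi\ra-\la e,\ell\ra$, for $e\in\mathbb L_0$. Suppose that $df_e=0$, with $e\neq0$, at a point $(z,\iota)\in\mathcal C$ where $F\neq0$. Varying $\iota$ by rotations of $\mathbb L_0$ shows that $\ell(z)$ is a multiple of $e$. Varying the $a_{ij}$ gives $(\iota e)_{ij}F_{kl}=0$ for all six pairs $ij$. By (ii) and (iii), $\iota e$ and $F$ lie in the same $Z_i$. Hence so do $\iota\ell(z)$ and $\Psi(z)$.

We count these points $(z,\iota)$. The locus $\Psi(z)\in Z_i$ has dimension at most two, since its points at infinity lie on three lines. If $\ell(z)\neq0$, we scale $a$ so that $\iota\ell(z)=r_i$. Then $\Psi_{ij}(z)=a_{ij}+b/a_{kl}$ for some $b$ and all $j\neq i$. This leaves four parameters for $a$ and one more for $\iota$, so at most $2+4+1$ in total. If $\ell(z)=0$, then $z$ lies on a line by (\ref{li}), and $\Psi(z)\in\mathbb L^\perp$. By (iv) this gives at most $1+3+3$ parameters.

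Thus $\mathcal C$ is smooth outside a set of dimension at most $7$. By generic smoothness, its general fibre over $\mathcal I$ is smooth.
\end{proof}

Therefore $F$ defines a morphism from $C$ to the smooth isotropic conic of $\PP\mathbb L^\perp$. Let $N$ be the pull-back of the line bundle of degree one on this conic. Then $N^2\cong\omega_C^2(-d)$, so that
$$\eta:=\omega_C\otimes N^{-1}$$
satisfies $\eta^2\cong\OO_C(d)$ and $\eta^4\cong\omega_C$. Since $d$ spans a hyperplane, $h^0(\eta^2)=1$. So $(C,\eta)$ is an odd $4$-spin curve. Since $d$ is reduced, we also have $h^0(\eta)=0$, and hence $h^0(N)=2$.

\section{The rationality of $\mathcal S^{1/4-}_5$}

\begin{proposition}\label{inj} The moduli map $\mathcal T/\mathbb H\dashrightarrow\mathcal S^{1/4-}_5$ is generically injective.\end{proposition}
\begin{proof} Regard $\varrho=\la\Psi,\Psi\ra-\la x\ell,x\ell\ra$ as an element of ${\rm Sym}^2H^0(\OO_{\PP^4}(2))$. By (\ref{rel}) it maps to zero in $H^0(\OO_{\PP^4}(4))$. Its image in ${\rm Sym}^2H^0(\omega_C^2)$ is $\la F,F\ra$. This is the unique quadratic relation on the subspace
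$${\rm Sym}^2H^0(N)\subset H^0(\omega_C^2(-d)).$$
These two properties characterize $\varrho$ up to a scalar, because the syzygies of the three quadrics defining $C$ are the Koszul ones. So $(C,\eta)$ determines $\varrho$. It also determines $d$, and $x$ up to a scalar.

Contracting $\varrho$ with the functionals which vanish on the multiples of $x$, we obtain the span of the components of $\Psi$. Restriction to $x=0$ identifies this span with the quadrics of $\PP^3$ through $d$, and it sends $\varrho$ to the form $\la\ ,\ \ra$. Among the lifts $\Psi+x^2n'$, with $n'\in\mathbb U$, only $\varphi$ is isotropic. Hence $(C,\eta)$ determines $\Gamma$.

It follows that an isomorphism between two of our spin curves is induced by $\PGL_2$. Acting by $\mathbb H$, we may assume that they have the same $C$, $\eta$ and $x$, hence the same $\Psi$. The quadrics through $C$ are the $\la e,\Psi-x\ell\ra$, with $e\in\mathbb L$. They determine $\mathbb L$, by restriction to $x=0$, and then $\ell$. Finally $\ell$ determines $v$ by (\ref{li}), and $m$ is the reflection of $\ell/x$ along $\Omega$.
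\end{proof}

\begin{proposition}\label{rat} $\mathcal T/\mathbb H$ is irreducible and rational, of dimension $12$.\end{proposition}
\begin{proof} We first simplify the equation of $\mathcal T$. An ordering $d_i,d_j,d_k,d_l$ of the zeros of $x$ defines a square root $\rho_{ijkl}$ of $c_0\,{\rm disc}(x)$, which is alternating in the indices. For a point of $\mathcal D$, let $\tau$ be the diagonal automorphism of $\mathbb U$ with entries
$$\tau_{ij}=\rho_{ijkl}\cdot\frac{y_i-y_j}{y_k-y_l}\cdot\frac{y_iy_j}{\delta\,\la m,m\ra}.$$
Each entry depends only on the unordered pair $\{i,j\}$, and not on the scaling of the $v_i$. By Lemma \ref{nn}, the three products $\tau_{ij}\tau_{kl}$ are all equal to $\mu=\la n,n\ra/\la m,m\ra^2$. So $\tau$ is a similitude with multiplier $\mu$, and it preserves admissibility.

Applying $\tau$ to $(\mathbb L,v,m)$ multiplies $y_i$, $\delta$ and $\la m,m\ra$ by $\mu$, so it leaves $\tau$ unchanged. Hence
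$$(x,\mathbb L,v,m)\mapsto(x,\tau\mathbb L,\tau v,\tau m)$$
is an automorphism of $\mathcal D$, and it commutes with $\PGL_2$. We have $\la\tau m,\tau m\ra=\la n,n\ra/\la m,m\ra$. So this automorphism carries $\mathcal T$ onto the locus $\la m,m\ra=1$. An element $c\in\CC^*$ multiplies $\tau$ by $c^2$, so on the new locus it only rescales $x$. Thus $\mathcal T/\mathbb H$ is fibred over
$$\mathcal B=\big(|\OO_{\PP^1}(4)|\times\{m\in\mathbb U\mid\la m,m\ra=1\}\big)/\PGL_2.$$

Let $V$ be the space of binary quartics. Then $\mathbb U\cong V\oplus\CC$, and stereographic projection from an invariant unit vector makes the quadric $\la m,m\ra=1$ equivariantly birational to $V$. The plane $V_2=\la t^4+1,\,t^2\ra$ is a slice in $V$, whose normalizer is the octahedral group $\mathfrak S_4$. We have $V=V_2\oplus V_3$, where $\mathfrak S_4$ acts faithfully on $\PP V_3$. So the action of $\PGL_2$ on the product is generically free, and $\mathcal B$ is birational to $(\PP V\times V_2)/\mathfrak S_4$. This is birationally a vector bundle of rank $4$ over the unirational surface $\PP V_3/\mathfrak S_4$. Hence $\mathcal B$ is rational of dimension $6$.

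By (iv), the admissible spaces $\mathbb L\ni m$ form an open set of $\PP(H^0(\OO_d)/\CC)$. This gives a Zariski locally trivial $\PP^2$-bundle over an open set of $\mathcal B$. Let $k$ be its function field, and $A=H^0(\OO_d)$ the corresponding \'etale $k$-algebra of degree $4$. The choices of $v$ form an open set of the Weil restriction from $A$ to $k$ of the isotropic conic of $\PP\mathbb L$. This conic has the $A$-point given by the $[r_i]$. So the Weil restriction is birational to $\mathbf A^4_k$. Hence $\mathcal T/\mathbb H$ is rational, of dimension $6+2+4=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}] The space $\mathcal S^{1/4-}_5$ is irreducible of dimension $12$. By Propositions \ref{inj} and \ref{rat} it is birational to the rational variety $\mathcal T/\mathbb H$.
\end{proof}

\end{document}
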